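# Span Equals Space in the Pi-calculus

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

**Context.** The span of a concurrent program is its running time on unboundedly many processors. Baillot and Ghyselen [2] showed how to bound the span of π-calculus processes by typing, and several type systems and logics have the same goal [3, 4, 10, 20]. From the viewpoint of implicit complexity, this raises a basic question: which computational resource does such a bound measure?

The classical answer is the parallel computation thesis [13], which says that parallel time is *polynomially* related to sequential space. For uniform circuits, depth $S$ is contained in space $S$, and space $S$ is contained in depth $S^2$ [6]. This is too coarse for analyses meant to tell $\log n$ from $\log^2 n$. We show that in the π-calculus the relation is *linear*, provided that the sharing of channels is either absent or paid for.

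**Approach.** We call a program *linear* if, by a syntactic criterion, each of its channels has at most two ends. Data may still be copied freely. For arbitrary programs we use a logarithmic cost criterion: a communication costs the logarithm of the number of copies made of its channel. On linear programs this is the usual unit cost.

To simulate a run in small space, we never store a configuration. We keep the address of a single thread and explore the network by recursion on time. Storing a return address at each level of the recursion would take quadratic space. However, a channel with two ends can be crossed back, so no return address is needed. For a channel with many copies the way back fits in a counter, and the logarithmic cost pays for that counter.

In the other direction, one linear program builds the configuration graph of a Turing machine out of channels and contracts it. Both stages are pipelined, so no barrier is needed.

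**Contributions.** Our main result (Theorem 2) is that, for every function $S(n)\ge\log n$, the following classes coincide:

1. the languages decided in deterministic space $O(S)$;
2. the languages decided by linear programs with span $O(S)$;
3. the languages decided by arbitrary programs, with races and replication, with logarithmic-cost span $O(S)$.

A span bound for a linear program is therefore a space bound, and every space bound arises in this way. We deduce that a span type system with decidable checking characterizes logarithmic space (Theorem 3). We also determine exactly what is computable with polynomial work and a given span (Theorem 4). Finally, channel sharing can be eliminated with quadratic overhead in span, and any asymptotically smaller overhead would improve Savitch's theorem (Section 7).

**Related Work.** The closest result is due to Cook and Dymond [7], whose parallel pointer machines simulate space $S$ in time $O(S)$. Their pointers are one-way and freely shared, and to our knowledge no linear converse is known (see [1]). Rossmanith [22] placed $\mathsf L$ within logarithmic time on owner-read, owner-write PRAMs, using the symmetric pointer doubling that we reuse. Logarithmic time on owner-write PRAMs is $\mathsf{LOGDCFL}$ [11]. Lange and Niedermeier [19] characterized $\mathsf L$ by PRAMs subject to data-independence and instruction restrictions. Our programs have no such restrictions: they are asynchronous, and their control and topology depend on the data.

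Linear channels come from [15], and our counting of occurrences follows interaction nets [16], whose parallel time is analysed in [12]. Terui [25] related proof nets to circuits with connectivity gates. Dal Lago and Schöpp [9] used the geometry of interaction to evaluate functional programs in logarithmic space.

We borrow four further techniques. The first is recursion on a graph with constant space per level, as in Reingold's algorithm [21]. The others are the explicit fan nodes of [17], Euler tours of configuration trees [8, 18, 24], and pipelining with futures [5].

## 2 Pi-calculus with data and sharing

We fix a finite set of data constructors $\kappa$, including $0$ and the successor. Variables $x,y$ stand for data and $a,b$ for channels. Data do not contain channels.

$$
\begin{aligned}
e &::= x \mid \kappa(\tilde e) \qquad\qquad P,Q ::= 0 \;\mid\; (P\,|\,Q) \;\mid\; (\nu a)P \;\mid\; G\\
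G &::= A\langle\tilde e;\tilde a\rangle \;\mid\; \mathsf{match}\ x\ \{\kappa(\tilde y)\mapsto P_\kappa\}_\kappa \;\mid\; \overline a\langle\tilde e;\tilde b\rangle \;\mid\; a(\tilde x;\tilde b).P \;\mid\; !a(\tilde x;\tilde b).P \;\mid\; \mathsf{yes} \;\mid\; \mathsf{no}
\end{aligned}
$$

A *program* is a finite set of closed definitions $A(\tilde x;\tilde a)=P$, which play the role of closed top-level servers. Omitted branches of a match are $0$. We assume that inputs and outputs that can meet agree on arities, as any sorting ensures.

A *thread* is a guarded process $G$, called its *code*, with an environment mapping the free variables of $G$ to values and channel names. To *start* a process, we write it as $(\nu\tilde a)(G_1|\cdots|G_k)$, choose fresh names for $\tilde a$, and create $k$ threads. There are three forms of *step*.

- A call is replaced by starting the body of its definition.
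- A match is replaced by starting the selected branch.
- An output and an input on the same name communicate. The continuation of the input is started, in its environment extended by the message. The output is removed, and so is the input unless it is replicated.

The call, match or output is the *leader* of the step.

We write $\log n$ for $\log_2(n+2)$. Since a list cannot be read in sublinear span, a word $w$ of length $n$ is given as the complete binary tree $t_w$ of height $\ell=\lceil\log n\rceil$ whose leaves spell $\triangleright w\triangleleft\cdots\triangleleft$. Runs begin with the single thread $\mathit{Main}\langle t_w,\ell;\rangle$, with $\ell$ in unary. A program *decides* a language $L$ if every run is finite, and every maximal run produces $\mathsf{yes}$ exactly when $w\in L$ and $\mathsf{no}$ exactly when $w\notin L$.

**Definition 1 (Copies).** A *slot* is a thread together with a channel variable free in its code. It *holds* the name that this variable denotes.

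A slot created by a step is *fresh* if its variable is bound by a $\nu$ opened in that step. Otherwise it *inherits* from one slot of a participant: the slot passed as an argument, the slot sent in the message, or the slot of the same variable in the match or input. The *heirs* of a participant's slot are the slots that inherit from it, together with the slot itself if its thread is a replicated input.

The number $\#a$ of *copies* of a name $a$ starts as its number of fresh slots. It increases by $h-1$ whenever a slot holding $a$ has $h\ge2$ heirs.

Thus $\#a$ never decreases, and it is at least the number of slots currently holding $a$. Moving a channel does not copy it.

**Definition 2 (Work and Span).** The first thread has *stamp* $0$. The stamp of a step is its cost plus the largest stamp of its participants, and the threads it creates receive this stamp. Calls and matches cost $1$. A communication on $a$ costs $1$ under the *unit* criterion and $\lceil\log_2\#a\rceil$ under the *logarithmic* criterion.

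The *unit span*, respectively *logarithmic span*, of a program on an input is the largest stamp of a step over all runs. The *work* is the largest number of steps in a run.

Unit span is the span of [3, 4] when every step is ticked. Logarithmic span is at least unit span, since $\#a\ge2$ at any communication on $a$.

**Definition 3 (Linear Programs).** Count the *uses* of a channel variable in a process by adding up its free occurrences, taking the maximum over the branches of each match. A program is *linear* if it has no replicated input, every channel parameter and received channel has at most one use, and every $\nu$-bound channel has at most two.

**Lemma 1.** *In a linear program, $\#a\le2$ at all times. Hence the two spans coincide, and distinct enabled steps have no thread in common.*

*Proof.* Weigh a slot by the number of uses of its variable, which is at least $1$. The fresh slots of a name weigh at most $2$ in total, and the heirs of a slot together weigh no more than that slot. So the inheritance forest of the name has at most two leaves, and $\#a$ is its number of leaves. Two steps with a common thread would require three threads holding one name. ∎

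Linear programs therefore have no races. Their span is also the number of rounds of maximally parallel reduction, which is the measure used in [2].

**Lemma 2.** *A run whose unit stamps are at most $S$ has $W\le 2^{O(S)}$ steps, and its logarithmic stamps are $O(S\log W)$.*

*Proof.* Let the parent of a step be the step that created its leader. A thread leads at most one step, so each step has $O(1)$ children, and they have larger stamps. This bounds $W$. Each step adds $O(1)$ to each $\#a$, so each logarithmic cost is $O(\log W)$. ∎

## 3 Size Types with Deadlines

We use a variant of the sized and timed types of [2]. Channel types may be recursive, and times are deadlines rather than exact dates.

Indices $I,J$ are built from variables and constants using addition and truncated subtraction. Some variables are global *parameters*. Constraints $\Phi$ are finite sets of inequalities, so entailment $\Phi\vDash\cdots$ is decidable by Presburger arithmetic.

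Data types are $\mathsf{Data}$, which types every value, and $\mathsf{Nat}[I]$, which types the numeral $I$. Channel types are instances $X[\tilde I]$ of finitely many declarations $X[\tilde\imath]=\mathsf{ch}_J(\tilde D;\tilde T)$. The index $J$ bounds the stamp of every output on the channel. A declaration may distinguish the cases $i=0$ and $i\ge1$, and can then be unfolded whenever $\Phi$ decides the case. Indices in types are compared up to provable equality.

Each definition $A$ has a *signature*, polymorphic in its non-parameter index variables. It consists of argument types, a deadline $I_A$ and constraints $\Phi_A$. We fix a bound $K$ depending only on the parameters. The judgement $\Phi;\Gamma\vdash P\ @\ I$ means that $P$ may be started with any stamp up to $I$. Every judgement requires $\Phi\vDash I\le K$, and the rules are as follows.

| Process | Premises for typing it at $I$ |
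|---|---|
| $0$, $\mathsf{yes}$, $\mathsf{no}$ | None. |
| $P\mid Q$ | $P\ @\ I$ and $Q\ @\ I$. |
| $(\nu a)P$ | $P\ @\ I$, with some type for $a$. |
| $\overline a\langle\tilde e;\tilde b\rangle$ | $a:\mathsf{ch}_J(\tilde D;\tilde T)$, $\tilde e:\tilde D$, $\tilde b:\tilde T$, and $\Phi\vDash I\le J$. |
| $a(\tilde x;\tilde b).P$, replicated or not | $a:\mathsf{ch}_J(\tilde D;\tilde T)$, and $P\ @\ I'$ under $\tilde x:\tilde D,\ \tilde b:\tilde T$, where $\Phi\vDash I<I'$ and $\Phi\vDash J<I'$. |
| match on $x:\mathsf{Data}$ | Every branch at $I+1$, with pattern variables of type $\mathsf{Data}$. |
| match on $x:\mathsf{Nat}[J]$ | The zero branch at $I+1$ under $J=0$, and the successor branch at $I+1$ under $J\ge1$ and $y:\mathsf{Nat}[J-1]$. |
| $A\langle\tilde e;\tilde a\rangle$ | For some instance of the signature, the arguments have its types, $\Phi\vDash\Phi_A$, and $\Phi\vDash I\le I_A$. |

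A program is *typed* if the body of each $A$ is typed at $I_A+1$ under $\Phi_A$. Checking a fully annotated program is decidable.

**Lemma 3 (Soundness).** *In a typed program, consider a run that begins with a call satisfying its signature. All its unit stamps are at most $K$.*

*Proof.* We maintain the following invariant. Every name has a closed type. Every thread has a derivation of $\Phi;\Gamma\vdash G\ @\ I$ and an index valuation satisfying $\Phi$, under which its environment has type $\Gamma$ and its stamp is at most $I$.

A call switches to the derivation of the body, with the valuation given by the instance. A match selects a branch whose constraint holds. In a communication, the output has stamp at most $J$, the input has stamp at most $I$, and the message has the declared types, so the new stamp is at most $I'$. In each case the stamp of the step is bounded by the index of a judgement, hence by $K$. ∎

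## 4 From Span to Space

In this section we fix a program that decides a language, and stamps are logarithmic. Constants may depend on the program. All maximal runs give the same answer, so it suffices to simulate one of them.

### 4.1 A Scheduler

The chosen run proceeds in rounds $1,2,\dots$, and *time $t$* is the end of round $t$. In round $t$, every call and every match present at time $t-1$ takes its step.

Communications are grouped in *batches*. Names with no fresh slot are ignored. The first batch of a name $a$ opens at the time $a$ is created. A batch that opens at time $s$ has *length*
$$\lambda=1+\lceil\log_2\#a\rceil,$$
evaluated at time $s$. It *sees* the inputs and outputs waiting on $a$ at time $s$, in an order fixed in Section 4.2.

If it sees a replicated input, it assigns all the outputs it sees to the first such input. Otherwise it assigns the $i$-th output to the $i$-th input for as long as both exist. The batch *closes* in round $s+\lambda$, where these communications are executed in order. The next batch opens at time $s+\lambda$.

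A waiting input or output can only be removed by a batch of its own subject, so this defines a run.

**Lemma 4 (Timeliness).** *A step with stamp $\tau$ is executed by round $4\tau$. If the logarithmic span is $S$, the scheduled run is maximal and is over at time $4S$.*

*Proof.* We use induction along the run. Calls and matches are immediate.

Consider a communication on $a$ whose later participant was created at time $t$. Let $B$ be the first batch of $a$ that opens at time $t$ or later, and let $\lambda$ be its length. No earlier batch sees both participants. Moreover, a batch never leaves behind both an input and an output that it saw. So the communication belongs to $B$.

Batch lengths do not decrease, so $B$ opens by time $t+\lambda$ and closes by time $t+2\lambda$. The communication costs at least $\lambda-1$ and at least $1$, so $2\lambda$ is at most four times its cost. This proves the first claim.

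Whenever a step is enabled, some step is executed in a later round. Hence no step is enabled at time $4S$. ∎

### 4.2 Sharing Graphs

We describe the configuration at time $t$ by a graph $\mathcal G_t$. Its vertices are threads, *sources* and *fans*. Each vertex has boundedly many *ports*, and the ports are paired by *wires*. The ports of a thread are its slots. A source has down ports. A fan has one up port and possibly some down ports.

A step changes the graph as follows.

- For each new name, it creates a source whose down ports are wired to the fresh slots of that name.
- If a participant's slot has exactly one heir, the heir takes over its wire.
- For any other slot of a participant, it creates a fan. The up port takes over the wire, and there is one down port wired to each heir. A slot without heirs leaves a fan without down ports.

The wires of a name $a$ thus form a tree rooted at its source. The tree has $\#a$ leaves, and every inner fan has at least two children. So it has fewer than $4\cdot\#a$ ports, hence fewer than $2^{\lambda+1}$ when a batch of length $\lambda$ opens.

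The *tour* of this tree repeats the following move: cross the wire, and on reaching a source or fan, turn to its cyclically next port. This move is a cyclic permutation of the ports of the tree. Its inverse is to turn back and then cross. A batch orders the threads it sees by the positions of their subject slots in the tour, starting from the first port of the source.

Each vertex has a *label* from a finite set. For a thread it is the code. For a fan or source it gives the kind of vertex and the number of ports. The label of a source also has a flag, which says whether a batch opens at the current time.

The *shape* of a step consists of the codes of its participants and, for a match, the constructor found. It determines the vertices that the step creates and the heirs of every slot.

Finally, vertices of $\mathcal G_t$ have *addresses*, which are words of length $t$ over a fixed alphabet $\{0,\dots,\beta\}$. The first thread has the empty address. A vertex $v$ that survives a round becomes $v0$. The vertices created by a step with leader $v$ are $v1,v2,\dots$.

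### 4.3 Navigating without Return Addresses

The simulating machine has a *cursor* holding one address, a *control stack* and a *path stack*. The top of the path stack, down to the first separator, holds a position $\pi$ in a value. This is a sequence of child numbers, with the first on top. The *level* of a procedure call is the length of the cursor, so it need not be stored.

**Lemma 5 (Navigation).** *There are three procedures which, for a cursor $v$ of length $t$, behave as follows and use $O(t+\log n)$ stack space.*

- *$\mathsf{Label}$ returns the label of $v$ in $\mathcal G_t$, or $\bot$ if there is no such vertex. It leaves the cursor unchanged.*
- *$\mathsf{Cross}(p)$ moves the cursor to the other end of the wire at port $p$ of $v$, and returns the port reached.*
- *$\mathsf{Look}(x)$ returns the constructor at position $\pi$ in the value of $x$ in thread $v$. It leaves the cursor unchanged.*

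*All three restore both stacks.*

*Proof.* At level $0$ there are no wires, and $\mathsf{Look}$ reads the input using $O(\log n)$ space. Let $t\ge1$.

*Surveying a batch.* Let $v$ be an input, an output or a source of $\mathcal G_{t-1}$. We look for a batch of its name that closes in round $t$. For $\lambda=1,2,\dots,t$, and as long as $v$ ends with $0^{\lambda-1}$, we proceed as follows.

1. Erase these $\lambda-1$ letters. The cursor now denotes the same vertex in $\mathcal G_{t-\lambda}$.
2. Follow the tour from the subject slot, or from the first port if $v$ is a source, counting the moves. Stop when the first port of the source has been met twice, or after $2^{\lambda+2}$ moves.
3. Walk back by the same number of moves and restore the zeros.

If the source's first port was not met twice, the tree is too large for a batch of length $\lambda$. Otherwise the walk gives the number of leaves and the flag. It therefore tells us whether a batch of length $\lambda$ opened at time $t-\lambda$. If $v$ is a source whose batch closes in round $t$, or a thread served in round $t$, then $v$ existed when that batch opened, so the loop reaches the right $\lambda$.

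Once this $\lambda$ is found, further walks with $O(\lambda)$-bit counters give the ranks of the waiting threads, and hence the assignment made by the batch. Arrange a served input and its outputs $O_1,\dots,O_q$ in a *circle*: the input, then $O_1,\dots,O_q$, then the input again. We have $q=1$ unless the input is replicated. We obtain the following operations on $\mathcal G_{t-1}$.

- $\mathsf{Status}$ tells whether $v$ takes part in a step in round $t$, and gives the shape if $v$ is the leader. For a source, it tells whether a batch closes. It leaves the cursor unchanged. For calls and matches no survey is needed, and the matched constructor is obtained by pushing a separator and calling $\mathsf{Look}$ at level $t-1$.
- $\mathsf{Next}$ and $\mathsf{Prev}$ move the cursor to a neighbour on the circle. They walk to it in $\mathcal G_{t-\lambda}$ and append $0^{\lambda-1}$. This is correct because that thread has also been waiting since time $t-\lambda$. The counters are then discarded.

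During trial $\lambda$, a survey stores $O(\lambda)$ bits and only makes calls at level $t-\lambda$.

*Label.* For the cursor $vi$, remove $i$, call $\mathsf{Label}$ and $\mathsf{Status}$ at $v$, and restore $i$. If $v$ is not a vertex, return $\bot$.

If $i=0$, the label is that of $v$, or $\bot$ if $v$ is consumed. A source is flagged exactly when a batch has just closed. If $i\ge1$, the label is read off the shape of the step led by $v$, and is $\bot$ if there is no such step or vertex. New sources are flagged.

*Cross.* Every port of $\mathcal G_{t-1}$ has a *successor*, namely the port of $\mathcal G_t$ that holds its wire. There are three cases.

- If its vertex $v$ takes no step, or it is a slot of a replicated input $v$ and is its own only heir, the successor is the same port of $v0$.
- If it is a slot of a leader, the successor is on a vertex created by that leader's step.
- If it is any other slot of a served input, the successor is on a vertex created by the step of $O_1$.

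Passing from a port to its successor, or back, thus takes at most one $\mathsf{Next}$ or $\mathsf{Prev}$, a bounded number of $\mathsf{Label}$ and $\mathsf{Status}$ calls, and the addition or removal of one letter.

Each wire of $\mathcal G_t$ is of one of three kinds, which the same calls tell apart.

1. It joins the successors of the two ends of a wire of $\mathcal G_{t-1}$. Go back to the old port, call $\mathsf{Cross}$ at level $t-1$, and go to the successor.
2. It joins two vertices created by one step. Change the last letter of the cursor as the shape dictates.
3. It arises from a slot of a replicated input with several heirs. It then joins the fan created for this slot by $O_j$ to the fan created for it by $O_{j+1}$, or to the slot itself when $j=q$. Remove the last letter, apply $\mathsf{Next}$ or $\mathsf{Prev}$, and append the appropriate letter.

Apart from the surveys, only $O(1)$ bits are stored.

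*Look.* For the cursor $v0$, remove the $0$, call $\mathsf{Look}(x)$, and restore it. For $vi$ with $i\ge1$, move to $v$, obtain the shape of its step, and distinguish three cases.

- The variable $x$ is bound to an expression $e$ of the leader, as an argument or as a component of the message. Descend in $e$ while popping $\pi$. If $\pi$ ends at a constructor of $e$, return it. If a variable $y$ is reached, call $\mathsf{Look}(y)$ with the rest of $\pi$. At most a constant number of symbols were popped, and we push them back afterwards.
- The step is a match on $y$. If $x$ is the $j$-th pattern variable, push $j$, call $\mathsf{Look}(y)$, and pop $j$. Otherwise call $\mathsf{Look}(x)$.
- The variable $x$ belongs to the environment of the input. Survey the batch, walk to the input in $\mathcal G_{t-\lambda}$, and keep the number of moves, which has $O(\lambda)$ bits. Call $\mathsf{Look}(x)$ at level $t-\lambda$, then walk back.

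In each case we finally restore the cursor $vi$.

*Space.* Let $M(t)$ be the largest stack space used by a call at level at most $t$. Whenever a procedure at level $t$ makes a call at level $t-\lambda$, it has at most $C\lambda$ symbols of its own on the stacks, for a constant $C$. Hence
$$M(t)\le\max_{1\le\lambda\le t}\big(C\lambda+M(t-\lambda)\big),$$
and so $M(t)\le Ct+O(\log n)$. ∎

### 4.4 Space Bound

**Theorem 1.** *If a program decides $L$, then some deterministic Turing machine decides $L$ using space $O(S+\log n)$ on every input on which the logarithmic span is $S$.*

*Proof.* For $t=0,1,2,\dots$, let the cursor run through all words of length $t$ and call $\mathsf{Label}$ on each. Stop on finding $\mathsf{yes}$ or $\mathsf{no}$. By Lemma 4 this happens with $t\le4S$, and the answer is correct. Lemma 5 bounds the space. ∎

## 5 From Space to Span

### 5.1 Contracting a Permutation

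Let $m\ge1$. A *routine* is a function on data computed by a loop of $m$ iterations, where each iteration is a fixed nest of matches followed by the construction of a new state. With two lists per tape, one iteration can perform any constant number of Turing machine steps and of moves down a tree. So a function is a routine if it takes $O(m)$ steps of a multitape machine and $O(1)$ lookups in trees of height $O(m)$.

**Lemma 6 (Cycles).** *Let $\sigma$ be a permutation of $\{0,1\}^m$, and let $\mu$ map $\{0,1\}^m$ to a fixed finite ordered set of constants. Suppose that both are given by fixed routines with a data parameter $p$. There is a linear program in which $\mathit{Cycle}\langle m,p;r\rangle$ sends on $r$ the maximum of $\mu$ over the cycle of $\sigma$ containing $0^m$. It is typed with a bound $O(m)$, so it has span $O(m)$ and work $2^{O(m)}$.*

*Proof.* Let $\mathsf{nil}$ be a constant that is not a value of $\mu$. The arguments $m$ and $p$ are passed implicitly to all definitions.

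A *tree of height $j$* on a channel is one message. For $j\ge1$ it carries the channels of two trees of height $j-1$. For $j=0$ it is a *leaf*, carrying a datum and two channels. The leaf is *empty* if the datum is $\mathsf{nil}$.

$$
\begin{aligned}
&\mathit{Put}(j,u,d;f,g,t)=\mathsf{match}\ j\ \{\\
&\quad 0\mapsto\overline t\langle d;f,g\rangle\\
&\quad j'{+}1\mapsto\mathsf{match}\ u\ \{b{::}u'\mapsto(\nu t_0t_1f'g')\big(\overline t\langle\mathsf{nil};t_0,t_1\rangle\\
&\qquad\qquad\mid\mathit{Put}\langle j',u',d;f,g,t_b\rangle\mid\mathit{Put}\langle j',u',\mathsf{nil};f',g',t_{1-b}\rangle\big)\}\}\\[4pt]
&\mathit{Merge}(j;a,b,t)=\mathsf{match}\ j\ \{\\
&\quad 0\mapsto a(x;a_0,a_1).\,b(y;b_0,b_1).\ \mathsf{if}\ x=\mathsf{nil}\ \mathsf{then}\ \overline t\langle y;b_0,b_1\rangle\ \mathsf{else}\ \overline t\langle x;a_0,a_1\rangle\\
&\quad j'{+}1\mapsto a(x;a_0,a_1).\,b(y;b_0,b_1).(\nu t_0t_1)\big(\overline t\langle\mathsf{nil};t_0,t_1\rangle\\
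&\qquad\qquad\mid\mathit{Merge}\langle j';a_0,b_0,t_0\rangle\mid\mathit{Merge}\langle j';a_1,b_1,t_1\rangle\big)\}\\[4pt]
&\mathit{Gen}(k,u;t)=\mathsf{match}\ k\ \{\\
&\quad 0\mapsto\mathit{Loop}\langle m,\mathrm{init}(p,u);t\rangle\\
&\quad k'{+}1\mapsto(\nu ab)\big(\mathit{Gen}\langle k',0{::}u;a\rangle\mid\mathit{Gen}\langle k',1{::}u;b\rangle\mid\mathit{Merge}\langle m{+}1;a,b,t\rangle\big)\}
\end{aligned}
$$

Here $\mathit{Loop}(i,q;t)$ performs $i$ iterations on the state $q$. The $m$ iterations compute $d=\mu(u)$ and the two words $u0$ and $\sigma(u)1$. At $i=0$ it continues as
$$(\nu fgab)\big(\mathit{Put}\langle m{+}1,u0,d;f,g,a\rangle\mid\mathit{Put}\langle m{+}1,\sigma(u)1,d;f,g,b\rangle\mid\mathit{Merge}\langle m{+}1;a,b,t\rangle\big).$$

The remaining definitions are the following, where $\max$ abbreviates a nest of matches.

$$
\begin{aligned}
&\mathit{Split}(k;t,r)=t(x;t_0,t_1).\,\mathsf{match}\ k\ \{\\
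&\quad 0\mapsto t_0(d;f,g).\,t_1(d';f',g').\,\mathit{Jump}\langle m,d;f,g,f',g',r\rangle\\
&\quad k'{+}1\mapsto(\nu r')\big(\mathit{Split}\langle k';t_0,r\rangle\mid\mathit{Split}\langle k';t_1,r'\rangle\big)\}\\[4pt]
&\mathit{Jump}(k,d;f,g,f',g',r)=\mathsf{match}\ k\ \{\\
&\quad 0\mapsto\overline r\langle d;\rangle\\
&\quad k'{+}1\mapsto(\nu ab)\big(\overline f\langle d;a,b\rangle\mid\overline{g'}\langle d;a,b\rangle\\
&\qquad\qquad\mid g(x;f_1,g_1).\,f'(y;f_2,g_2).\,\mathit{Jump}\langle k',\max(d,x);f_1,g_1,f_2,g_2,r\rangle\big)\}\\[4pt]
&\mathit{Cycle}(m,p;r)=(\nu t)\big(\mathit{Gen}\langle m,[\,];t\rangle\mid\mathit{Split}\langle m;t,r\rangle\big)
\end{aligned}
$$

By inspection, the program is linear.

*Correctness.* $\mathit{Put}$ builds a tree whose leaves are all empty except possibly at the given address. $\mathit{Merge}$ superposes two trees. For each $u\in\{0,1\}^m$, $\mathit{Gen}$ creates a pair of names $(f_u,g_u)$ and places it at the addresses $u0$ and $\sigma(u)1$. Since $\sigma$ is a permutation, every address is used exactly once.

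Therefore $\mathit{Split}$ starts one *node* $\mathit{Jump}$ for each $u$, with datum $\mu(u)$. This node shares its pair $(f,g)$ with node $\sigma(u)$, which knows it as $(f',g')$. Node $0^m$ receives $r$.

In each iteration, a node sends its datum and a fresh pair to both its neighbours. That pair becomes the link from its predecessor to its successor. By induction, after $i$ iterations node $u$ is linked to $\sigma^{2^i}(u)$ and holds $\max\{\mu(\sigma^j(u)):0\le j<2^i\}$. After $m$ iterations this covers the whole cycle.

*Typing.* Take $m$ as the parameter. Let $c$ be a constant larger than the number of steps along any branch of any definition, counting the call itself. Put $\theta=c(4m+7)$ and $B=c(5m+8)$, and declare

$$
\begin{aligned}
\mathsf{Ln}[\tau]&=\mathsf{ch}_{\tau+2}(\mathsf{Data};\mathsf{Ln}[\tau{+}c],\mathsf{Ln}[\tau{+}c]), &\mathsf{Re}&=\mathsf{ch}_B(\mathsf{Data};),\\
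\mathsf{Tr}[\tau,j{+}1]&=\mathsf{ch}_\tau(\mathsf{Data};\mathsf{Tr}[\tau{+}c,j],\mathsf{Tr}[\tau{+}c,j]), &\mathsf{Tr}[\tau,0]&=\mathsf{ch}_\tau(\mathsf{Data};\mathsf{Ln}[\theta],\mathsf{Ln}[\theta]).
\end{aligned}
$$

The numeral $m$ has type $\mathsf{Nat}[m]$, the counters $i,j,k$ have types $\mathsf{Nat}[i],\mathsf{Nat}[j],\mathsf{Nat}[k]$, and all other data have type $\mathsf{Data}$. The signatures are:

| | Channel arguments | Deadline | Constraint |
|---|---|---|---|
| $\mathit{Put}$ | $\mathsf{Ln}[\theta],\ \mathsf{Ln}[\theta],\ \mathsf{Tr}[\tau{+}c,j]$ | $\tau$ | $\tau+c(j{+}1)\le B$ |
| $\mathit{Merge}$ | $\mathsf{Tr}[\tau,j],\ \mathsf{Tr}[\tau,j],\ \mathsf{Tr}[\tau{+}c,j]$ | $\tau$ | $\tau+c(j{+}1)\le B$ |
| $\mathit{Gen}$ | $\mathsf{Tr}[c(2m{+}5{+}k),m{+}1]$ | $c(m{-}k{+}1)$ | $k\le m$ |
| $\mathit{Loop}$ | $\mathsf{Tr}[c(2m{+}5),m{+}1]$ | $c(2m{+}2{-}i)$ | $i\le m$ |
| $\mathit{Split}$ | $\mathsf{Tr}[\tau,k{+}1],\ \mathsf{Re}$ | $\tau$ | $\tau+c(k{+}2)\le\theta$ |
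| $\mathit{Jump}$ | four times $\mathsf{Ln}[\tau]$, then $\mathsf{Re}$ | $\tau$ | $\tau+c(k{+}1)\le B$ |
| $\mathit{Cycle}$ | $\mathsf{Re}$ | $0$ | none |

Every self-call lowers its counter by $1$ and raises its deadline by $c$, which preserves its constraint. The other calls are instantiated as follows.

- $\mathit{Loop}$ calls $\mathit{Put}$ with $\tau=c(2m+3)$ and $\mathit{Merge}$ with $\tau=c(2m+4)$.
- $\mathit{Gen}$ calls $\mathit{Loop}$ with $i=m$ and $\mathit{Merge}$ with $\tau=c(2m+4+k)$.
- $\mathit{Cycle}$ calls $\mathit{Gen}$ with $k=m$ and $\mathit{Split}$ with $\tau=c(3m+5)$.
- $\mathit{Split}$ calls $\mathit{Jump}$ with $\tau=\theta$. Its last input is typed at $\tau+c+2\le\theta$.

In $\mathit{Jump}$, the outputs occur after the call and the match, so at $\tau+2$ as required. All remaining inequalities hold by the choice of $c$. The program is thus typed with bound $B$, and Lemmas 2 and 3 give the span and the work. ∎

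Note that $\mathit{Merge}$ emits the root of its result before it reads the subtrees. Each merge therefore delays a whole tree by only $c$, so the $m+1$ nested merges cost $O(m)$ rather than $O(m^2)$.

### 5.2 Simulating a Turing Machine

**Lemma 7.** *Let $M$ be a deterministic machine with one work tape, which always halts with one of finitely many results. There is a linear program that receives an input tree with its height $\ell$, a numeral $s\ge\ell$, and an initial tape content of length at most $s$. It sends on a reply channel the result of $M$, or the constant $\mathsf{more}$ if $M$ needs more than $s$ cells. Its span is $O(s)$ and its work is $2^{O(s)}$.*

*Proof.* We use the Euler tour construction of [18, 24]. Consider the configurations of $M$ on $s$ cells. A configuration has no successor if it is halting, or if its move would leave the $s$ cells or the input. Give every configuration the ports $0$ and $\delta$, where $\delta$ ranges over the transition rules.

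If $\delta$ leads from $C$ to $C'$, pair the port $(C,0)$ with $(C',\delta)$. Since $C'$ and $\delta$ determine $C$, this defines an involution, with unpaired ports as fixed points. Let $\sigma$ apply this involution and then turn to the cyclically next port.

Encode pairs $(C,\text{port})$ by words of length $m=ds$, for a constant $d$. Take the bitwise exclusive or with the code of port $0$ of the initial configuration, so that this port has code $0^m$. Words that encode nothing are fixed by $\sigma$.

Let $\mu$ give the result on halting configurations, $\mathsf{more}$ on those about to leave the $s$ cells, and a least element elsewhere. Both $\sigma$ and $\mu$ take $O(m)$ steps and $O(1)$ input lookups, so they are routines.

The configuration graph has out-degree at most one, and the computation of $M$ ends. Hence the connected component of the initial configuration is a tree with exactly one sink. The ports of this tree form one cycle of $\sigma$, and the maximum of $\mu$ on this cycle is the required answer. We compute the numeral $m$ in $O(s)$ steps and apply Lemma 6. ∎

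### 5.3 Main Theorems

**Theorem 2 (Span Equals Space).** *For every function $S(n)\ge\log n$ and every language $L$, the following are equivalent:*

1. *$L\in\mathsf{DSPACE}(O(S))$;*
2. *a linear program decides $L$ with span $O(S)$;*
3. *a program decides $L$ with logarithmic span $O(S)$.*

*Proof.* Lemma 1 gives (2)⇒(3), and Theorem 1 gives (3)⇒(1).

For (1)⇒(2), apply Lemma 7 successively with $s=\ell,2\ell,4\ell,\dots$ until the reply is not $\mathsf{more}$, and then produce $\mathsf{yes}$ or $\mathsf{no}$. Each attempt only uses names created for it, so its stamps are those of Lemma 7 shifted by the stamp at which it starts. The spans form a geometric sum whose last term is $O(S)$. ∎

No constructibility assumption on $S$ is needed.

**Theorem 3 (Types for Logarithmic Space).** *A language is in $\mathsf L$ if and only if it is decided by a typed linear program, where $\ell$ is the only parameter and $\mathit{Main}$ has argument types $\mathsf{Data},\mathsf{Nat}[\ell]$, deadline $0$ and no constraints.*

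*Proof.* Every index in $\ell$ is $O(\ell)$. So a typed linear program has span $O(\log n)$ by Lemma 3, and Theorem 2 applies.

Conversely, for a logarithmic-space machine a single attempt suffices, with $m=d\ell$ for some constant $d$. $\mathit{Main}$ builds this numeral by a loop with arguments $\mathsf{Nat}[i],\mathsf{Nat}[d(\ell-i)]$, deadline $c(\ell-i+1)$ and constraint $i\le\ell$. It then calls $\mathit{Cycle}$, reads the reply and matches on it.

We reuse the typing of Lemma 6, adding $c(\ell+2)$ to $\theta$, to $B$, and to the times in the signatures of $\mathit{Gen}$, $\mathit{Loop}$ and $\mathit{Cycle}$. The program is typed with $K=B+c$. ∎

## 6 Work of a Program

Logarithmic span implies polynomial work by Lemma 2. For larger spans, polynomial work is a further restriction, which we now characterize.

**Definition 4.** A language is decided in $N(n)$ *passes* if there is a logspace-computable function $F$ on strings with the following property. Starting from any input of length $n$, at most $N(n)$ applications of $F$ lead to a string that begins with a reserved symbol giving the correct answer. All the intermediate strings have length $n^{O(1)}$.

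**Theorem 4 (Work and Span).** *Let $\log n\le S(n)\le n^{O(1)}$. The following are equivalent:*

1. *$L$ is decided in $O(S/\log n)$ passes;*
2. *a linear program decides $L$ with polynomial work and span $O(S)$;*
3. *a program decides $L$ with polynomial work and logarithmic span $O(S)$.*

*Proof.* (1)⇒(2). Choose a multiple $h$ of $\ell$ such that every intermediate string, with its end markers, fits in a tree of height $h$. Some machine computes the $i$-th leaf of the next string in space $O(h)$, given the current string as input and $i\in\{0,1\}^h$ on its work tape.

A binary recursion of depth $h$ applies Lemma 7 to all $i$ in parallel and assembles the replies into a tree. The program then inspects the first symbol of the new string, and either answers or repeats. Each pass has span $O(\log n)$ and polynomial work.

(2)⇒(3) is Lemma 1.

(3)⇒(1). Call a *cell* either a node of the initial arguments or an occurrence of a constructor in an expression evaluated by a step. A *description* of a configuration consists of $w$, the sharing graph, the cells with pointers to their children, and a pointer to a cell for each data variable of each thread. Each step creates $O(1)$ vertices and cells, so descriptions have polynomial size. Batch lengths are $O(\log n)$. Fix $D=\Theta(\log n)$ that bounds them.

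One pass takes a description, opens a batch on every name, and runs the scheduler for $D$ rounds. It abandons the batches still open and writes the new description.

Lemma 5 applies to this computation, with addresses now beginning with the number of a vertex of the given description. At level $0$, the procedures follow its wires and pointers in logarithmic space. Name a new cell by the address of the leader and the occurrence in its code. Then $\mathsf{Look}$ can also write, on a separate tape, the name of the cell at which it ends. Only the outermost chain of $\mathsf{Look}$ calls does this, not those made by $\mathsf{Status}$.

All these names have $O(\log n)$ bits. We can therefore enumerate the vertices, cells, wires and pointers, and renumber them by counting, in logarithmic space.

It remains to adapt Lemma 4. A communication now belongs to the first *completed* batch that opens once both participants exist. Let $\lambda$ be its length. It is preceded by the batch then in progress and by at most one further, abandoned batch, because a batch opened at the start of a pass always completes. Each of these lasts at most $\lambda$ rounds. The delay is at most $3\lambda$ instead of $2\lambda$, so the run ends within $6$ times its logarithmic span. Hence $O(S/\log n)$ passes suffice, including one to build the first description and one to report the answer. ∎

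A pass can evaluate $\log n$ levels of a bounded fan-in circuit, and it is itself computable in $\mathsf{AC}^1$. So for $S=\log^k n$ with $k\ge1$, the class in Theorem 4 lies between logspace-uniform $\mathsf{NC}^k$ and $\mathsf{AC}^k$. In particular, polynomial work and polylogarithmic span give exactly $\mathsf{NC}$.

## 7 Other Results

### 7.1 Transferring Results on Space

By Theorem 2, results on deterministic space become results on span with no loss beyond a constant factor.

- **Hierarchy.** Let $S$ be space-constructible with $S/\log n\to\infty$. By the space hierarchy theorem, some language is decided by a linear program with span $O(S)$ and by no program with logarithmic span $o(S)$.
- **Speed-up.** Williams [26] proved that multitape time $t(n)\ge n$ is contained in space $O(\sqrt{t\log t})$. Every such language is therefore decided by a linear program with span $O(\sqrt{t\log t})$.
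- **Connectivity.** Undirected reachability is in $\mathsf L$ [21], so a typed linear program decides it with span $O(\log n)$.

### 7.2 The Price of Sharing

Baillot and Ghyselen [2] suggested that the linearity imposed by session types limits expressiveness. We can now quantify the effect of linearity on span.

**Lemma 8.** *Every language in $\mathsf{NL}$ is decided by a program with polynomial work and unit span $O(\log n)$.*

*Proof.* Encode the configurations of a nondeterministic machine by words of length $m=O(\log n)$, with a unique accepting configuration. The edge relation is a routine.

Build a binary tree of height $O(m)$ in which every inner node is a replicated input that answers a request with the names of its two children. Its leaves provide names $a_{j,u,v}$ for $0\le j\le m$ and $u,v\in\{0,1\}^m$. Any number of threads can look up such names, each within unit span $O(m)$.

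To *assert* a name $a$ is to start $!a(;r).\overline r\langle;\rangle$. To *await* it is to send it a fresh channel and wait for the reply. By binary recursion, start the following threads, each of which first looks up the names it needs.

- For each $(u,v)$ such that $u=v$ or $u$ has an edge to $v$, a thread asserts $a_{0,u,v}$.
- For each $(j,u,x,v)$ with $j<m$, a thread awaits $a_{j,u,x}$, then awaits $a_{j,x,v}$, and then asserts $a_{j+1,u,v}$.

By induction on $j$, in every run all assertions of $a_{j,u,v}$ have stamp $O(m)+O(j)$. In every maximal run, this name is asserted exactly when $v$ is reachable from $u$ in at most $2^j$ moves.

A last thread awaits $a_{m,u,v}$ for the initial configuration $u$ and the accepting configuration $v$, and then produces $\mathsf{yes}$. Since $\mathsf{NL}$ is closed under complement [14], a second copy of the construction produces $\mathsf{no}$. The work is polynomial by Lemma 2. ∎

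**Theorem 5.**

1. *A language decided with unit span $S\ge\log n$ and work $W$ is decided by a linear program with span $O(S\log W)$, hence $O(S^2)$.*
2. *Let $H(n)\ge\log n$. If every language decided with unit span $O(\log n)$ is decided by a linear program with span $O(H)$, then $\mathsf{NL}\subseteq\mathsf{DSPACE}(O(H))$.*

*Proof.* The first point follows from Lemma 2 and Theorem 2. The second follows from Lemma 8 and Theorem 2. ∎

Thus sharing cannot be eliminated with constant overhead in span unless $\mathsf L=\mathsf{NL}$. Any subquadratic overhead would improve Savitch's bound $\mathsf{NL}\subseteq\mathsf{DSPACE}(\log^2 n)$ [23]. Likewise, if Theorem 1 held with a charge $o(\log\#a)$ for a communication on $a$, Lemma 8 would place $\mathsf{NL}$ in space $o(\log^2 n)$.

Two cases are not settled here. We do not identify the exact class given by *unit* span when channels are shared. Also, the program of Lemma 6 uses cyclic networks and recursive channel types. We do not claim that the tree-shaped networks of [10], or the non-recursive types of [2], suffice to capture space.
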